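\documentclass[prd,nofootinbib,eqsecnum,tightenlines,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cof{\operatorname{cof}}
\def\tr{\operatorname{tr}}
\def\G{{\cal G}}
\def\H{{\cal H}}
\def\E{{\cal E}}
\def\K{{\cal K}}
\def\T{{\cal T}}
\def\R{{\cal R}}
\def\fa{f_\parallel}
\def\fb{f_\perp}

\begin{document}

\title{Degenerate scalar-tensor theories to all orders in the second derivatives of the scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degenerate higher order scalar-tensor theories have been classified up to cubic order in $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$. We remove the restriction on the order. For Lagrangians $f_2R+f_3G^{\mu\nu}\phi_{\mu\nu}$ plus an arbitrary analytic function of $\phi$, $\phi_\mu$ and $\phi_{\mu\nu}$, we find all theories that are degenerate in every slicing, assuming a timelike scalar gradient and a metric sector that is regular on one isotropic configuration. They are of three types. Two are rational in $\phi_{\mu\nu}$ and enlarge the known viable quadratic and cubic classes by one free function each. The new theories include models with stable cosmological solutions and are not conformal-disformal images of Horndeski theories. In vacuum, they are mapped to Horndeski theories by a larger group of invertible transformations, which mix $\phi$ with its kinetic term. The third type contains an arbitrary function of a matrix, but its cosmological scalar and tensor waves cannot both be stable.
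\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian that depends on the second derivatives of a scalar field usually carries an Ostrogradski ghost. Horndeski's theories \cite{Horndeski} avoid it because their field equations are of second order. Their higher derivative part is the sum of
\begin{align}
L_4^{\rm H}&=f_2R-2f_{2X}\left(\Box\phi^2-\phi_{\mu\nu}\phi^{\mu\nu}\right),\\
L_5^{\rm H}&=f_3G^{\mu\nu}\phi_{\mu\nu}+\tfrac13f_{3X}\left(\Box\phi^3-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}+2\phi_{\mu\nu}\phi^{\nu\rho}\phi_\rho^{\ \mu}\right),
\end{align}
where $\phi_\mu=\nabla_\mu\phi$, $X=\phi_\mu\phi^\mu$, and $f_2,f_3$ are functions of $\phi$ and $X$.

After the first examples beyond this class \cite{ZGB,GLPV}, Langlois and Noui identified the degeneracy of the kinetic matrix as the relevant criterion, and classified the degenerate Lagrangians quadratic in $\phi_{\mu\nu}$ \cite{LN} (see also \cite{LNH,CKT,BLN}). Ben Achour {\it et al.} extended the classification to cubic order, using a null eigenvector independent of the velocities \cite{cubic}. Among these ``DHOST'' theories, those with stable cosmological perturbations are related to Horndeski's by conformal-disformal transformations of the metric \cite{dRM,LMNV}.

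To our knowledge, \cite{cubic} is still the most general single-field classification valid in an arbitrary slicing. Higher powers of $\phi_{\mu\nu}$ and higher derivatives have been treated by imposing degeneracy in the unitary gauge only \cite{shadowy,MH,MK,GPN}, which is a weaker condition. Other theories follow from invertible disformal transformations that contain $\nabla_\mu X$ \cite{TMM}, but they lose their degeneracy outside the unitary gauge once matter is added \cite{ITK}.

In this paper we solve the degeneracy condition in an arbitrary slicing, for an arbitrary analytic dependence on $\phi_{\mu\nu}$ and with no ansatz for the null eigenvector. We find new theories, in which this eigenvector depends on the velocities. They are not polynomial, so a classification truncated at any finite order would miss them. We also show that every degenerate theory in our class with a stable cosmology is locally a Horndeski theory in other variables. The required change of variables acts on the scalar field as well as on the metric. Its metric part was found by Ikeda, Takahashi and Kobayashi as a consistent matter coupling, and is not invertible at fixed $\phi$ \cite{ITK}. It becomes invertible when $\phi$ is redefined too.

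The next section solves a finite-dimensional model. Section~\ref{s:theories} defines the scalar-tensor theories, and Section~\ref{s:deg} shows that their degeneracy condition reduces exactly to that of the model. The classification is stated in Section~\ref{s:class}. Section~\ref{s:map} gives the relation to Horndeski's theories and discusses stability. One computation is left to an Appendix.

\section{A toy model}
\label{s:toy}

We use the following notation for symmetric $3\times3$ matrices. We write $x\cdot y=\tr(xy)$, $\cof x$ for the cofactor matrix, and $e_2(x)=\tr\cof x$. A number added to a matrix multiplies the identity. The product $(x\times y)_{ij}=\epsilon_{ikl}\epsilon_{jmn}x_{km}y_{ln}$ satisfies
\beq
\cof(x+y)=\cof x+x\times y+\cof y\,,\qquad 1\times x=\tr x-x\,,
\eeq
and $z\cdot(x\times y)$ is totally symmetric. For vectors, $kk$ is the matrix $k_ik_j$ and $k\odot q$ is the matrix $k_{(i}q_{j)}$. The quantity $kk\cdot\cof x$ equals $k^2$ times the determinant of the $2\times2$ block of $x$ orthogonal to $k$, and
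\beq
\label{ids}
\det(x+\lambda\,kk)=\det x+\lambda\,kk\cdot\cof x\,,\qquad kk\cdot\cof(x+k\odot q)=kk\cdot\cof x\,.
\eeq
The symbol $\simeq$ denotes equality up to affine terms, which do not contribute to a Hessian.

\subsection{The Lagrangian}

Let $\G(\Pi,v,a)$ be an analytic, $SO(3)$-invariant function of a symmetric matrix, a number and a vector. We work near an isotropic point ($\Pi\propto1$, $a=0$) at which $\K\equiv\G_{\Pi\Pi}$ is invertible. For each vector $k$, consider the function of seven ``velocities''
\beq
\label{toy}
L_k(\Pi,s)=\G(\Pi,v+s,a+sk)+kk\cdot\cof\Pi\,.
\eeq
We call $\G$ degenerate if the Hessian of $L_k$ is singular for all $\Pi$, $v$, $a$ and $k$. Since its determinant is a polynomial in $k$, it is enough to require this on an open set of vectors $k$.

\subsection{An equivalent formulation}

Define $D=\partial_v+k\cdot\partial_a$, $b=D\G_\Pi$ and $\E x=kk\times x$. For small $k$ the block $\K+\E$ of the Hessian is invertible, and degeneracy means
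\beq
\label{schur}
D^2\G=b\cdot(\K+\E)^{-1}b\,.
\eeq
We pass to the Legendre transform $\H(p,v,a)=p\cdot\Pi-\G$, with $p=\G_\Pi$. It satisfies
\beq
M\equiv\H_{pp}=\K^{-1},\qquad Z\equiv D\H_p=-Mb\,,\qquad D^2\H=b\cdot Mb-D^2\G\,.
\eeq
Since $\K-\K(\K+\E)^{-1}\K=\E(1+M\E)^{-1}$, condition (\ref{schur}) becomes
\beq
\label{master}
D^2\H=Z\cdot\left(\E-\E M\E+\E M\E M\E-\dots\right)Z\,.
\eeq

\subsection{Solving the degeneracy condition}

The operator $\E$ is quadratic in $k$. The orders $0$, $1$ and $2$ of (\ref{master}) in $k$ therefore give $\H_{vv}=0$, $\H_{va}=0$ and $\H_{aa}=2\cof\H_{pv}$. Hence
\beq
\label{Hform}
\H=\H_0(p)+v\,\H_1(p)+aa\cdot\cof B\,,\qquad B\equiv\partial\H_1/\partial p\,.
\eeq
A term linear in $a$ is excluded, because $p$ is invariant under the rotations by $\pi$ about its three axes and no nonzero vector is.

If $B$ vanishes identically, $\G$ is a function of $\Pi$ plus a multiple of $v$. Suppose from now on that it does not. For diagonal $p$, the matrix $B$ is diagonal, and its entries are analytic functions exchanged by permutations of the axes. None of them vanishes identically, so we can work on a connected open set where $\det B\neq0$.

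\subsubsection{Algebraic consequences}

Set $a=0$, so that $Z=B$, and let $y=M(kk\times B)$. The orders $4$ and $6$ of (\ref{master}) read
\beq
\label{BEy}
B\cdot\E y=0\,,\qquad y\cdot\E y=0\,.
\eeq
The form $x\cdot\E x=2\,kk\cdot\cof x$ depends only on the block of $x$ orthogonal to $k$, and has signature $(+,-,-)$ on these blocks. The matrix $\cof B$ has positive determinant, hence a positive eigenvalue, so $B$ is timelike for an open set of vectors $k$. A null vector orthogonal to a timelike one vanishes. For these $k$, (\ref{BEy}) thus implies $kk\times y=0$. This equation is polynomial in $k$, so it holds for all $k$.

It follows that the linear map $T(x)=M(B\times x)$ satisfies $T(kk)=k\odot q(k)$ for some vector $q(k)$. The diagonal entry $T(kk)_{ii}=k_iq_i$ is a quadratic form in $k$ that vanishes on the plane $k_i=0$. It is divisible by $k_i$, so $q=Uk$ is linear, and
\beq
T(x)=\tfrac12\left(Ux+xU^{T}\right).
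\eeq
Next, $M$ is symmetric, so $(B\times x')\cdot T(x)$ is symmetric in $x$ and $x'$. This statement is covariant under complex changes of basis, which conjugate $U$ and can be used to set $B=1$. It then reads
\beq
\tr x'\,\tr(Ux)-\tr x\,\tr(Ux')=\tr\left(U[x,x']\right).
\eeq
Taking $x'=1$ shows that the symmetric part of $U$ is a multiple of the identity. The left-hand side then vanishes. Commutators of symmetric matrices span the antisymmetric ones, so the antisymmetric part of $U$ vanishes too. We conclude that $M(B\times x)=\sigma x$, or equivalently $B\times(Mx)=\sigma x$, with $\sigma\neq0$.

\subsubsection{Integration}

At $a=0$ the operator $M=\H_{0pp}+v\H_{1pp}$ is affine in $v$, so $\sigma=\sigma_0(p)+v\,\kappa(p)$. With $\Pi_0=\partial\H_0/\partial p$, we have obtained
\beq
\label{diff}
d(\cof B)=B\times dB=\kappa\,dp\,,\qquad B\times d\Pi_0=\sigma_0\,dp\,.
\eeq
The first equation gives $d\kappa\wedge dp_{ij}=0$ for all six components, so $\kappa$ is constant. By analyticity, any covariant matrix that is constant on our open set is constant everywhere, and is therefore a multiple of the identity.

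If $\kappa=0$, then $B=\beta$ is a nonzero constant. The second equation gives $d\sigma_0\wedge dp_{ij}=0$, so $\sigma_0$ is constant as well. The Legendre transform of $\H_0$ has Hessian $x\mapsto\ell\,(1\times x)$, with $\ell=\beta/\sigma_0$. Inverting (\ref{Hform}) yields $\G\simeq\ell\,e_2(\Pi-\beta v)-\beta^2a^2$.

If $\kappa\neq0$, then $\cof B=\kappa(p-p_0)$ and $d\Pi_0=v_0\,dB$, with $v_0=\sigma_0/\kappa$. The components of $B$ are local coordinates, so $v_0$ is constant and $\Pi_0=v_0B-m$. Up to additive constants, $\H_1=2\det B/\kappa$ and $\H_0=v_0\H_1-m\tr p$. Therefore
\beq
\Pi=\H_p=(v+v_0)B-m+\kappa\,aa\,,\qquad \G=p\cdot\Pi-\H\simeq\frac{v+v_0}{\kappa}\det B\,,
\eeq
and the first equation gives $B$ in terms of $\Pi$, $v$ and $a$.

\subsection{Summary}

Up to a linear combination of $1$, $v$ and $\tr\Pi$, a degenerate $\G$ is one of
\begin{align}
\text{type A:}\qquad&\G={\cal F}(\Pi)\,,\label{A}\\
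\text{type Q:}\qquad&\G=\ell\,e_2(\Pi-\beta v)-\beta^2a^2\,,\qquad \ell\beta\neq0\,,\label{Q}\\
\text{type R:}\qquad&\G=\frac{\det(\Pi+m-\kappa\,aa)}{\kappa\,(v+v_0)^2}\,,\qquad\kappa\neq0\,,\label{R}
\end{align}
where ${\cal F}$ is an arbitrary invariant function. The letters stand for arbitrary, quadratic and rational.

Conversely, all three are degenerate. For type A, $L_k$ does not depend on $s$. For type Q, expanding the cofactors gives
\beq
L_k\simeq(\ell+kk)\cdot\cof\left(\Pi-\beta s+\frac{\beta}{\ell}\,s\,kk\right),
\eeq
which depends on only six linear combinations of the velocities. For type R, the identities (\ref{ids}) give
\beq
L_k\simeq\frac{\det\Theta}{\kappa\tau^2}\,,\qquad \tau=v+v_0+s\,,\qquad\Theta=\Pi+m-\kappa(a+sk)(a+sk)+\kappa\tau^2kk\,.
\eeq
The terms in $s^2$ cancel in $\Theta$, so $(\Theta,\tau)$ are affine coordinates on the space of velocities. The function $\det\Theta/\tau^2$ is homogeneous of degree one. By Euler's identity, its Hessian has the velocity-dependent null vector $(\Theta,\tau)$.

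\section{Scalar-tensor theories}
\label{s:theories}

\subsection{The action}

We consider, in four dimensions,
\beq
\label{action}
S=\int d^4x\sqrt{-g}\,\left[L_4^{\rm H}+L_5^{\rm H}+F(\phi,\phi_\mu,\phi_{\mu\nu})\right],
\eeq
where $f_2$, $f_3$ and the scalar $F$ are analytic. We allow $F$ to violate parity. Since $F$ is arbitrary, writing the curvature couplings in Horndeski form is no restriction. The actions of \cite{LN} and \cite{cubic} correspond to polynomials $F$ of degree two and three in $\phi_{\mu\nu}$. Terms affine in $\phi_{\mu\nu}$, which are equivalent to Horndeski's lower order Lagrangians, can always be added.

We take $X<0$ and define
\beq
\varrho=\sqrt{-X}\,,\qquad u_\mu=-\phi_\mu/\varrho\,,\qquad\gamma_{\mu\nu}=g_{\mu\nu}-\phi_\mu\phi_\nu/X\,.
\eeq
The curvature couplings will enter through the tensor
\beq
\label{C}
C_{\mu\nu}=\fb\,\gamma_{\mu\nu}+\fa\,\frac{\phi_\mu\phi_\nu}{X}+\chi\,\phi_{\mu\nu}\,,
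\eeq
\beq
\fb=f_2-2Xf_{2X}-\tfrac12Xf_{3\phi}\,,\qquad\fa=f_2+\tfrac12Xf_{3\phi}\,,\qquad\chi=Xf_{3X}\,.
\eeq
In an orthonormal frame with $e_0=u$, we denote by $\bar\Phi$ and $\bar C$ the spatial blocks of $\phi_{\mu\nu}$ and $C_{\mu\nu}$, and we set $c=C_{00}$ and $w_i=C_{0i}$.

\subsection{Regular theories}

As in \cite{LN}, the kinetic matrix of a slicing with unit normal $n^a$ is the Hessian of the Lagrangian with respect to $\dot A_*$ and the extrinsic curvature $K_{ab}$, where $A_*=n^a\phi_a$. It is also minus the coefficient of the accelerations in the Euler-Lagrange equations, so it is insensitive to total derivatives. A theory is {\it degenerate} if this matrix is singular for all configurations and all slicings.

We call a theory {\it regular} at $(\phi,X)$ if there is an isotropic value of $\phi_{\mu\nu}$ (that is, $\bar\Phi\propto1$ and $\phi_{0i}=0$) at which:
\begin{enumerate}
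\item[(i)] $c\neq0$;
\item[(ii)] the metric block of the kinetic matrix is invertible in the slicing $\phi={\rm const}$.
\end{enumerate}
Condition (i) says that gravitational waves have a gradient term. Condition (ii) says that the degeneracy does not come from the metric sector alone. We work near this isotropic value. Section~\ref{s:cosmo} shows that no theory with a stable cosmology is lost by assuming regularity.

\section{Degeneracy}
\label{s:deg}

\subsection{Kinetic matrix}

Let $N$ be the lapse and $\hat A_a$ the projection of $\phi_a$ on the slice. By the $3+1$ decomposition of \cite{LN}, $\phi_{ab}$ is affine in the velocities, and a change of velocities produces
\beq
\label{dphi}
\delta\phi_{ab}=n_an_b\,\delta\dot A_*/N-A_*\,\delta K_{ab}+2\,n_{(a}\delta K_{b)c}\hat A^c\,.
\eeq
Contracting with $\phi^a$ gives a multiple of $n_b$. Since $A_*\neq0$, the map (\ref{dphi}) is injective, and its image is the whole seven-dimensional space of symmetric tensors with this property. In the frame adapted to $u$, write $n_\mu=n_0\,(1,k_i)$, so that the slicings are labelled by $|k|<1$. The velocities are then parametrized by a symmetric matrix $\pi$ and a number $s$:
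\beq
\label{vel}
\delta\bar\Phi=\pi\,,\qquad\delta\phi_{00}=s\,,\qquad\delta\phi_{0i}=s\,k_i\,.
\eeq

The Horndeski terms have second order equations, so they contribute only to the metric block. For this block we use a result of Reall \cite{Reall}, based on \cite{Papallo}. The metric part of the principal symbol of a Horndeski theory is that of general relativity, proportional to $\epsilon^{\mu\rho\alpha\lambda}\epsilon^{\nu\sigma\beta\tau}\xi_\alpha\xi_\beta\,g_{\lambda\tau}$, with $g_{\lambda\tau}$ replaced by an effective metric. In our conventions the effective metric, Eq.~(96) of \cite{Reall}, is (\ref{C}). The Horndeski contribution to the second order variation of the Lagrangian in the velocities is therefore
\beq
-2\,C\cdot\cof\delta K\,,
\eeq
with $C$ restricted to the slice. This agrees with the direct calculations of \cite{LN} for $L_4^{\rm H}$ and of \cite{cubic} for the term in $\chi$.

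The slice is spanned by the vectors $e_i-k_ie_0$. In this basis $C$ restricts to
\beq
C^{[k]}=\bar C-2\,k\odot w+c\,kk\,,
\eeq
and $-A_*\delta K$ is the restriction of $\delta\phi_{\mu\nu}$, namely $\pi-s\,kk$. The change of basis produces a factor $n_0^2=-A_*^2/X$. The kinetic matrix is thus represented by the quadratic form
\beq
\label{L2}
L^{(2)}=\frac12\frac{\partial^2F}{\partial\phi_{\mu\nu}\partial\phi_{\rho\sigma}}\,\delta\phi_{\mu\nu}\,\delta\phi_{\rho\sigma}+\frac2X\,C^{[k]}\cdot\cof(\pi-s\,kk)\,.
\eeq
In the rest of this section, $\phi$ and $X$ are fixed.

\subsection{Degeneracy conditions}

\subsubsection{The case $\chi=0$}

Here $C^{[k]}=\fb-\fa\,kk$, and $\fa=-c\neq0$. Completing the square gives
\beq
C^{[k]}\cdot\cof(\pi-s\,kk)=\fb\,e_2(\pi)+\frac{\fb^2}{\fa}\,s^2k^2-\fa\,kk\cdot\cof\left(\pi+\frac{\fb}{\fa}\,s\right).
\eeq
We define a function $\G$ by
\beq
\label{F0}
F=-\frac2X\left[\fa\,\G(\Pi,v,a)+\fb\,e_2(\bar\Phi)+\frac{\fb^2}{\fa}\,a^2\right],\qquad
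\Pi=\bar\Phi+\frac{\fb}{\fa}\,v\,,\quad v=\phi_{00}\,,\quad a_i=\phi_{0i}\,.
\eeq
Then (\ref{L2}) is $-2\fa/X$ times the second order variation of the toy Lagrangian (\ref{toy}).

\subsubsection{The case $\chi\neq0$}

Now $\delta C=\chi\,\delta\phi_{\mu\nu}$, and the last term of (\ref{L2}) is the second order variation of $2\det C^{[k]}/(X\chi^2)$. By (\ref{vel}), the vector $r=w-ck$ does not depend on the velocities. We have $C^{[k]}=\bar C-ww/c+rr/c$ and $ww/c=c\,kk+r\odot(2k+r/c)$. The identities (\ref{ids}) then give
\beq
\det C^{[k]}=\det\left(\bar C-\frac{ww}{c}\right)+\frac1c\,rr\cdot\cof(\bar C-c\,kk)\simeq\det\left(\bar C-\frac{ww}{c}\right)+c\;rr\cdot\cof\frac{\bar C}{c}\,.
\eeq
We define $\G$ by
\beq
\label{F1}
F=\frac{2}{X\chi^2}\left[c\,\G(\Pi,v,a)-\det\left(\bar C-\frac{ww}{c}\right)\right],\qquad
\Pi=\frac{\bar C}{c}\,,\quad v=\frac1c\,,\quad a=\frac wc\,.
\eeq
On the space of velocities, $a=k+vr$. Up to a constant factor, the kinetic matrix is therefore the Hessian with respect to $(\bar C,c)$ of $c\,L$, where
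\beq
L(\Pi,v)=\G(\Pi,v,k+vr)+rr\cdot\cof\Pi\,.
\eeq
This $L$ is the toy Lagrangian with $k$ replaced by $r$.

The change of variables from $(\bar C,c)$ to $Y=(\Pi,v)$ is not affine, but it preserves degeneracy. Along a straight line in $(\bar C,c)$ one has $c''=0$ and $(cY)''=0$, so that
\beq
(cL)''=c\,L_{YY}(Y',Y')+L_Y\cdot(cY''+2c'Y')=c\,L_{YY}(Y',Y')\,.
\eeq
The two Hessians thus have the same rank. As the slicing varies, $r$ covers an open set.

In both cases, the theory is degenerate if and only if $\G$ is. Affine terms in $\G$ correspond to affine terms in $F$. At an isotropic point, the slicing $k=0$ also has $r=0$, and its metric block ($s=0$) is proportional to $\G_{\Pi\Pi}$. Condition (ii) is therefore exactly the hypothesis of Section~\ref{s:toy}.

\section{Classification of degenerate theories}
\label{s:class}

Sections \ref{s:toy} and \ref{s:deg} prove our main result.

\medskip\noindent{\bf Theorem.} {\it A regular theory (\ref{action}) is degenerate if and only if, up to terms affine in $\phi_{\mu\nu}$, the function $F$ is given by (\ref{F0}) when $f_{3X}=0$ and by (\ref{F1}) when $f_{3X}\neq0$, with $\G$ of the form (\ref{A}), (\ref{Q}) or (\ref{R}). The parameters $\ell$, $\beta$, $\kappa$, $m$, $v_0$ and the function ${\cal F}$ depend freely on $\phi$ and $X$.}

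\medskip
These Lagrangians are covariant. For instance, $\bar\Phi$ is the projection of $\phi_{\mu\nu}$ by $\gamma$, $\phi_{00}=-\phi^\mu\phi_{\mu\nu}\phi^\nu/X$, and $e_2$ and $\det$ are polynomials in traces. For types Q and R, degeneracy is a rational identity in $\phi_\mu$, $\phi_{\mu\nu}$, $n_\mu$ and the values of the free functions. It therefore holds for $X>0$ as well.

The following table compares the result with \cite{LN,cubic}. The numbers count free functions of $(\phi,X)$, without the affine terms. When $f_{3X}=0$, $f_3$ can be absorbed into $f_2$.

\begin{center}
\begin{tabular}{c|l|l}
type&$f_{3X}=0$&$f_{3X}\neq0$\\ \hline
Q&quadratic, known (3)&rational, new (4)\\
R&rational, new (4)&$v_0=0$: cubic, known (4);\ \ $v_0\neq0$: rational, new (5)\\
A&classified before up to cubic order&nonpolynomial, new
\end{tabular}
\end{center}

\subsection{Models with $f_{3X}=0$}

Type Q is the main family of \cite{LN}, called class Ia in \cite{BLN}. In the notation of \cite{LN}, it has $\alpha_1=-\alpha_2$ and $\ell=-1-X\alpha_2/f_2$. It reduces to $L_4^{\rm H}$ when $\beta=-\ell=\fb/\fa$. Type A with a quadratic ${\cal F}$ gives the second subcase with $\alpha_1+\alpha_2\neq0$ in \cite{LN}.

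Type R is new, and it exists already with the Einstein-Hilbert term. Take $f_2=1$ and $f_3=0$, set $v_0=-1/\kappa$, and replace $m$ by $m-1/\kappa$. Expanding the determinant gives
\beq
\label{example}
L\simeq R-\frac2X\left[e_2(\Sigma)-\frac{e_2(\Sigma-\kappa\,aa)}{1-\kappa v}+\frac{\kappa\det(\Sigma-\kappa\,aa)}{(1-\kappa v)^2}\right],\qquad\Sigma=\bar\Phi+m\,.
\eeq
For $m=0$, its expansion in $\phi_{\mu\nu}$ begins with
\beq
L=R-\frac{\kappa}{3X}\left(\Box\phi^3-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}+2\phi_{\mu\nu}\phi^{\nu\rho}\phi_\rho^{\ \mu}\right)+O(\phi_{\mu\nu}^4)\,.
\eeq
This is a minimally coupled quintic galileon. In $L_5^{\rm H}$ its ghost is removed by a coupling to $G^{\mu\nu}$. Here the degeneracy is restored by the higher powers of $\phi_{\mu\nu}$.

The family (\ref{example}) contains models with stable cosmologies. Choose a decreasing function $H(\phi)$, take $m=H$, and add $2H'X-6H^2-2H'$ to the Lagrangian. Without the bracket, this is general relativity with a canonical scalar field, and it has the flat solution $\phi=t$ with Hubble rate $H$. On this solution $\Sigma$, $v$ and $a$ all vanish, and the bracket is of third order in them. The full theory therefore has the same solution and the same linear perturbations, with no ghost and with unit propagation speeds.

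\subsection{Models with $f_{3X}\neq0$}

Type R reads
\beq
\label{R1}
F=\frac{2}{X\chi^2}\left[\frac{\det(\bar C+mc-\kappa\,ww/c)}{\kappa\,(1+v_0c)^2}-\det\left(\bar C-\frac{ww}{c}\right)\right].
\eeq
It vanishes for $v_0=m=0$ and $\kappa=1$, which is Horndeski's theory. For $v_0=0$ the poles at $c=0$ cancel by (\ref{ids}), and $F$ is a cubic polynomial. This is the four-function family of \cite{cubic} that contains $L_4^{\rm H}+L_5^{\rm H}$. For $v_0\neq0$ there is a double pole at $c=-1/v_0$. Types Q and A always have a pole at $c=0$, because nothing cancels the term $ww\cdot\cof\bar C/c$.

Two consequences follow. First, a regular degenerate theory that is polynomial of degree four or more must be of type A, with $f_{3X}=0$. Second, the new theories of types Q and R are not conformal-disformal images of any polynomial theory. Indeed, a transformation $\tilde g_{\mu\nu}=A(\phi,X)g_{\mu\nu}+B(\phi,X)\phi_\mu\phi_\nu$ keeps the kinetic matrix polynomial in $\phi_{\mu\nu}$, whereas these theories have a pole in their metric block.

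\section{Relation to Horndeski's theories}
\label{s:map}

We now work locally in the $(\phi,X)$ plane, in a region where $\chi$ vanishes either identically or nowhere, and where the type does not change.

\subsection{Transformations that mix $\phi$ and $X$}

Let $(\phi,X)\mapsto(\tilde\phi,\tilde X)$ be a diffeomorphism of the plane with $\tilde X<0$, and let $\omega(\phi,X)>0$. On configurations with $u^\mu\partial_\mu\tilde\phi>0$, define the Lorentzian metric
\beq
\label{transf}
\tilde g_{\mu\nu}=\omega^2\gamma_{\mu\nu}+\frac{\partial_\mu\tilde\phi\,\partial_\nu\tilde\phi}{\tilde X}\,.
\eeq
Contracting with $u^\nu$ gives $\tilde g^{\mu\nu}\partial_\nu\tilde\phi=\tilde Xu^\mu/(u\cdot\partial\tilde\phi)$. Hence
\beq
\tilde g^{\mu\nu}\partial_\mu\tilde\phi\,\partial_\nu\tilde\phi=\tilde X\,,\qquad\tilde u^\mu\propto u^\mu\,,\qquad\tilde\gamma_{\mu\nu}=\omega^2\gamma_{\mu\nu}\,.
\eeq
So $\tilde X$ is indeed the kinetic term of $\tilde\phi$ in the new metric. The map $(g,\phi)\mapsto(\tilde g,\tilde\phi)$ therefore has an inverse of the same form, built from the inverse diffeomorphism and $1/\omega$. The case $\tilde\phi=\phi$ is the usual conformal-disformal transformation. After introducing an integrating factor, the metric in Eq.~(43) of \cite{ITK} takes the form (\ref{transf}).

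\subsection{Geometric form of the action}

Use coordinates $(t,x^i)$ with $\partial_t$ along $u$. They are adapted to all frames (\ref{transf}) at once. Only the components $\gamma_{ij}$ are nonzero, and we set $E=\frac12\gamma^{-1}\dot\gamma$. Indices are now raised with $\gamma^{ij}$. A one-form $\theta$ on the $(\phi,X)$ plane pulls back to a spacetime one-form $(\theta_t,\theta_i)$, which is hypersurface orthogonal. Let $\R_\theta$ be the scalar curvature of $\gamma$ on its leaves, and define
\beq
\label{I}
I[\gamma,\theta]=\int dt\,d^3x\sqrt\gamma\left[\theta_t\R_\theta+\frac{2}{\theta_t}\gamma^{ij}(d\theta)_{ti}(d\theta)_{tj}\right].
\eeq
If $\theta=\Omega\,d\psi$ with $\Omega>0$, then $(d\theta)_{ti}/\theta_t$ is minus the gradient of $\ln\Omega$ along the leaves. So $I$ is the integral over $\psi$ of the three-dimensional Einstein-Hilbert action of $\Omega^2\gamma$. In particular, $I[\omega^2\gamma,\theta/\omega]=I[\gamma,\theta]$.

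We show in the Appendix that, up to boundary terms and affine terms,
\beq
\label{SI}
S=I[\gamma,\theta]+\int d^4x\sqrt{-g}\;{\cal N}\,\G\,,\qquad\theta=\frac1\varrho\left(f_2\,d\phi+\frac X2\,df_3\right),
\eeq
where ${\cal N}=-2\fa/X$ if $\chi=0$ and ${\cal N}=2c/(X\chi^2)$ otherwise. In the gauge $t=\phi$ one has
\beq
\label{dict}
\sqrt{-g}=\frac{\sqrt\gamma}{\varrho}\,,\quad\bar\Phi=XE\,,\quad\phi_{00}=\varrho\dot\varrho\,,\quad\phi_{0i}=\partial_i\varrho\,,\quad c=-\varrho\,\theta_t\,,\quad w_i=-\theta_i\,.
\eeq
After an integration by parts, the affine terms become $\sqrt\gamma\,\zeta_t$, with $\zeta$ an arbitrary one-form on the plane. Substituting (\ref{A})--(\ref{R}), we obtain
\beq
\label{geo}
S=I[\gamma,\theta]+\int dt\,d^3x\sqrt\gamma\,(\zeta_t+\T)\,,
\eeq
with
\begin{align}
\T_{\rm A}&=\theta_t\;{\cal U}\left(\frac{E+\mu_t}{\theta_t};\phi,X\right),\\
\T_{\rm Q}&=\frac{2}{\theta_t}\left[\eta\,e_2(E+\mu_t+\vartheta_t)-j^2\right],\\
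\T_{\rm R}&=-\frac{2}{\eta\,\vartheta_t^2}\det\left(E+\mu_t+\frac{\eta}{\theta_t}\,jj\right).
\end{align}
Here $j_i=\theta_t\vartheta_i-\theta_i\vartheta_t$ and ${\cal U}$ is an arbitrary invariant function. The one-forms $\mu,\vartheta$ and the function $\eta$ live on the plane and are given by

\begin{center}
\begin{tabular}{c|c|c|c}
&$\mu$&$\vartheta$&$\eta$\\ \hline
Q, $\chi=0$&$\mu_0$&$\beta\,d\varrho/\varrho$&$\ell\fa^2$\\
R, $\chi=0$&$\mu_0+m\,d\phi/X$&$d\varrho+v_0\,d\phi/\varrho$&$\kappa/(\varrho\fa)$\\
Q, $\chi\neq0$&$\mu_0$&$-\beta\,d\phi/(X\chi)$&$\ell$\\
R, $\chi\neq0$&$\mu_0+m\,\theta/(\varrho\chi)$&$d\phi-v_0\varrho\,\theta$&$\kappa/(X\varrho\chi)$
\end{tabular}
\end{center}

\noindent where $\mu_0=-\fb\,d\varrho/(\fa\varrho)$ if $\chi=0$ and $\mu_0=\fb\,d\phi/(X\chi)$ otherwise. For type A, $\mu=\mu_0$. These data satisfy
\beq
\label{constr}
d\theta=\mu\wedge\theta\,,\qquad\theta\wedge\vartheta\neq0\,,\qquad\eta\neq0\,.
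\eeq
The action (\ref{geo}) is invariant under $t\to t'(t,x)$, so it is valid outside the gauge $t=\phi$.

The table can be read backwards for any data that obey (\ref{constr}). The form $\theta$ determines $f_3$ and $f_2$ by a quadrature, and it fixes $\mu$ up to a multiple of $\theta$. For type R, the pair $(\vartheta,\eta)$ matters only up to the rescaling $(\nu\vartheta,\eta/\nu^2)$. For type Q, adding multiples of $\theta$ to $\mu$ or $\vartheta$ changes only the affine terms.

Nothing in (\ref{geo}) or (\ref{constr}) refers to the choice of coordinates on the plane. The rescaling $\gamma\to\omega^2\gamma$ is absorbed by
\beq
\theta\to\theta/\omega\,,\qquad\mu\to\mu-d\ln\omega\,,\qquad\zeta\to\zeta/\omega^3\,,
\eeq
together with $\eta\to\omega^3\eta$ for type R, $\eta\to\eta/\omega^4$ for type Q, and a redefinition of ${\cal U}$ for type A. Each type is therefore preserved by (\ref{transf}).

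\subsection{The Horndeski frame}

For type R, choose $\tilde\phi$ such that $\vartheta\propto d\tilde\phi$. This is always possible in two dimensions. Since $\vartheta_t\neq0$, we can fix the sign so that $\partial_t\tilde\phi>0$, and we rescale $\vartheta$ to $d\tilde\phi$. In the new frame $\chi\neq0$ and $v_0=0$. Next choose $\omega$ so that the new $\mu$ is proportional to $d\tilde\phi$, which sets $m=0$. In terms of the rescaled data, the table gives $\kappa=-2\tilde X^2\eta\,\theta_{\tilde X}$, where $\theta_{\tilde X}$ is the component of $\theta$ along $d\tilde X$. We obtain $\kappa=1$ by defining $\tilde X$ through
\beq
d(1/\tilde X)=2\eta\,\theta\qquad\text{along the lines }\tilde\phi={\rm const}.
\eeq
The right-hand side is nonzero by (\ref{constr}), so $\tilde X$ is a good coordinate. The integration constant is chosen to make it negative. Then (\ref{R1}) vanishes.

For type Q, choose $\tilde\phi$ such that $\theta\propto d\tilde\phi$, so that $\chi=0$ in the new frame. Choose $\omega$ so that the new $\mu+\vartheta$ is proportional to $d\tilde\phi$, which gives $\beta=\fb/\fa$. Write the rescaled $\theta$ as $\Omega\,d\tilde\phi$. Then $\fa=\tilde\varrho\,\Omega$ and $\fb=-\tilde\varrho^{\,2}\partial\Omega/\partial\tilde\varrho$, and the remaining condition $\ell=-\beta$ becomes
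\beq
d(1/\tilde X)=d(\Omega^2)/\eta\qquad\text{along the lines }\tilde\phi={\rm const}.
\eeq
Along these lines $d\ln\Omega=\mu=-\vartheta\neq0$, so this again defines a good coordinate. Then (\ref{F0}) vanishes.

Every theory of type Q or R is thus locally the image of a Horndeski theory under (\ref{transf}). The five functions of (\ref{R1}) match the two Horndeski functions plus $\tilde\phi$, $\tilde X$ and $\omega$. An invertible field transformation puts the solutions of two theories in one-to-one correspondence \cite{TMSK}. In vacuum, the new theories therefore have at most three degrees of freedom.

The equivalence does not extend to minimally coupled matter. A matter Lagrangian without derivatives of $g_{\mu\nu}$ adds a separate block to the kinetic matrix, which remains singular. In the Horndeski frame, this matter is coupled to a metric that contains $\nabla_\mu\tilde X$. Our theories are the Jordan frame descriptions of the couplings found in \cite{ITK}.

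\subsection{Cosmological stability}
\label{s:cosmo}

For type A we can choose $\tilde\phi$ and $\omega$ such that $\theta=\pm d\tilde\phi$, and then $\mu\propto d\tilde\phi$. In the gauge $t=\tilde\phi$, dropping tildes and absorbing $\mu$ and $\zeta$ into ${\cal U}$,
\beq
S=\int dt\,d^3x\sqrt\gamma\,\left[\pm\R+{\cal U}(E;t,X)\right],
\eeq
where $\R$ is the curvature of the slices. We restore the shift $N^i$ in $E$ and perturb a flat cosmological solution with $\gamma_{ij}\propto e^{2\xi}(e^h)_{ij}$ and $N^i=\partial_ib$. In terms of $\xi$, $h_{ij}$, $\delta X$ and $\Delta b$, the quadratic action coming from ${\cal U}$ does not depend on the wave number. The only gradient terms are a positive multiple of
\beq
\pm\left[2(\partial\xi)^2-\tfrac14(\partial h_{ij})^2\right].
\eeq
The variables $\delta X$ and $\Delta b$ are auxiliary. Either they impose on $\xi$ an equation independent of the wave number, and there is no scalar wave, or they can be eliminated without changing these terms. In the latter case the scalar and tensor gradient energies have opposite signs, so one sector has a ghost or a gradient instability. An invertible change of variables does not affect this conclusion. This extends to all orders the obstruction found in \cite{LMNV}.

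We can now dispense with regularity. Suppose that a degenerate theory (\ref{action}) has a flat cosmological solution in vacuum, on which one scalar and two tensor modes propagate with positive kinetic and gradient energies. The tensor gradient term is proportional to $\theta_t$, so $c\neq0$. The tensor kinetic term is proportional to the eigenvalue of $\K$ on traceless matrices, which is therefore nonzero. Regularity can only fail through $\K1=0$.

At such a point, isotropy gives $\G_{\Pi a}=\G_{va}=0$, and the degeneracy of (\ref{toy}) at $k=0$ gives $\G_{\Pi v}=0$. The determinant of the Hessian is then $D^2\G\,\det(\K+\E)$. The second factor is nonzero for small $k\neq0$, because $1\cdot\E1=2k^2$. Hence $\G_{vv}=\G_{aa}=0$, and the Hessian of $\G$ has the form it has for type A.

If the theory were nonregular or of type A at all times along the solution, the second order Taylor polynomial of $\G$ in $(X,\Pi,v,a)$ about the solution would itself be of type A. The quadratic action would then be that of a type A theory, contrary to our assumption. The theory is therefore regular and not of type A somewhere along the solution, and this is an open condition in $(\phi,X)$. We conclude that {\it a degenerate theory (\ref{action}) with a stable vacuum cosmology is locally of type Q or R}.

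\section{Conclusions}

We have classified the regular degenerate theories (\ref{action}) to all orders in $\phi_{\mu\nu}$. The viable classes of \cite{LN} and \cite{cubic}, with three and four free functions, sit inside rational families with four and five. No viable polynomial theory exists beyond cubic order. The viable theories form the orbit of Horndeski's theories under the transformations (\ref{transf}), which is strictly larger than the conformal-disformal orbit.

The completeness of the classification rests on analyticity, on a timelike scalar gradient, and on the curvature entering only through $f_2R$ and $f_3G^{\mu\nu}\phi_{\mu\nu}$. We have not listed the nonregular theories, and have shown only that they lack a stable vacuum cosmology. With matter, we have established the degeneracy of the kinetic matrix for couplings without derivatives of the metric, but have not carried out a Hamiltonian analysis. Fermions need a separate study, in view of the obstruction reported in \cite{ITK}.

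\appendix

\section{Derivation of the geometric form}

We prove (\ref{SI}). Write $\sqrt\gamma\,\R=\partial_i(\sqrt\gamma\,W^i)+\sqrt\gamma\,{\cal Q}$, where
\beq
W^i=\gamma^{jk}\Gamma^i_{jk}-\gamma^{ij}\Gamma^k_{jk}\,,\qquad{\cal Q}=\gamma^{ij}\left(\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{ij}\Gamma^l_{kl}\right)
\eeq
are linear and quadratic in $\partial_k\gamma_{ij}$. The curvature $\R_\theta$ follows from replacing $\partial_i$ by $\partial_i-z_i\partial_t$, with $z_i=\theta_i/\theta_t$. Substituting $z_k\dot\gamma_{ij}$ for $\partial_k\gamma_{ij}$ gives $\Gamma_{kij}=z_iE_{jk}+z_jE_{ik}-z_kE_{ij}$, and hence
\beq
W(z\dot\gamma)=-2\,(1\times E)\,z\,,\qquad{\cal Q}(z\dot\gamma,z\dot\gamma)=2\,zz\cdot\cof E\,.
\eeq
We integrate the divergence by parts and expand in $z$. With $y_i=(d\theta)_{ti}$, this gives
\beq
\label{IJ}
I=J[\theta]+2\int dt\,d^3x\sqrt\gamma\left[\theta_t\,zz\cdot\cof E+(y\odot z)\cdot(1\times E)+\frac{y^2}{\theta_t}\right],
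\eeq
\beq
J[\theta]=\int dt\,d^3x\sqrt\gamma\left[\theta_t\,{\cal Q}(\partial\gamma,\partial\gamma)-2{\cal Q}(\partial\gamma,\theta\dot\gamma)+y_iW^i(\partial\gamma)\right],
\eeq
where $\theta\dot\gamma$ stands for $\theta_k\dot\gamma_{ij}$. The functional $J$ is linear in $\theta$.

Take $t=\phi$. For a function $\psi$ on the plane, integration by parts gives
\beq
J[\psi\,d\phi]=\int dt\,d^3x\sqrt\gamma\,\psi\,\R\,,\qquad J[d\psi]=\int dt\,d^3x\sqrt\gamma\,\psi\,{}^{(3)}G^{ij}\dot\gamma_{ij}\,.
\eeq
The second identity holds because the Euler-Lagrange derivative of $\sqrt\gamma\,{\cal Q}$ is $-\sqrt\gamma\,{}^{(3)}G^{ij}$. We now use the unitary gauge form of the Horndeski Lagrangians \cite{blocks,GLPV}. With $K=\varrho E$, and up to boundary terms,
\beq
\label{unit}
L_4^{\rm H}+L_5^{\rm H}\simeq B_4\R+B_5\,{}^{(3)}G^{ij}K_{ij}-2\fb\,e_2(K)+2\varrho\chi\det K\,,
\eeq
where $B_{5X}=-\varrho f_{3X}$ and $B_4=\fa-\frac12\varrho B_{5\phi}$. The first two terms give $J[\theta]$, with
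\beq
\theta=\frac{B_4}{\varrho}\,d\phi+\frac12\,dB_5=\frac{\fa}{\varrho}\,d\phi+\frac{\chi}{2\varrho}\,dX\,,\qquad d\theta=\frac{\fb}{2X\varrho}\,d\phi\wedge dX\,.
\eeq
This is the one-form in (\ref{SI}).

If $\chi=0$, then $z=0$ and $y=\fb\,a/\varrho^2$. The difference $I-J$ in (\ref{IJ}) equals the integral of the last term of (\ref{F0}). The term in $e_2(\bar\Phi)$ of (\ref{F0}) cancels $-2\fb\,e_2(K)$ in (\ref{unit}). This proves (\ref{SI}) in the first case.

If $\chi\neq0$, set $\lambda=\fb/(X\chi)$, so that $y=\lambda\theta_tz$ and $\bar C=X\chi(E+\lambda)$. The bracket in (\ref{IJ}) equals $\theta_t\,zz\cdot\cof(E+\lambda)$. Using (\ref{dict}) and (\ref{ids}),
\beq
I-J=\int d^4x\sqrt{-g}\,\frac{2}{X\chi^2}\,\frac{ww\cdot\cof\bar C}{c}=\int d^4x\sqrt{-g}\,\frac{2}{X\chi^2}\left[\det\bar C-\det\left(\bar C-\frac{ww}{c}\right)\right].
\eeq
The last two terms of (\ref{unit}) equal $2\det\bar C/(X\chi^2)$ up to affine terms. Adding (\ref{F1}) proves (\ref{SI}) in the second case.

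\begin{thebibliography}{99}
\bibitem{Horndeski} G.~W.~Horndeski, Int.\ J.\ Theor.\ Phys.\ {\bf 10}, 363 (1974).
\bibitem{ZGB} M.~Zumalac\'arregui and J.~Garc\'ia-Bellido, arXiv:1308.4685.
\bibitem{GLPV} J.~Gleyzes, D.~Langlois, F.~Piazza and F.~Vernizzi, arXiv:1404.6495.
\bibitem{LN} D.~Langlois and K.~Noui, arXiv:1510.06930.
\bibitem{LNH} D.~Langlois and K.~Noui, arXiv:1512.06820.
\bibitem{CKT} M.~Crisostomi, K.~Koyama and G.~Tasinato, arXiv:1602.03119.
\bibitem{BLN} J.~Ben Achour, D.~Langlois and K.~Noui, arXiv:1602.08398.
\bibitem{cubic} J.~Ben Achour, M.~Crisostomi, K.~Koyama, D.~Langlois, K.~Noui and G.~Tasinato, arXiv:1608.08135.
\bibitem{dRM} C.~de Rham and A.~Matas, arXiv:1604.08638.
\bibitem{LMNV} D.~Langlois, M.~Mancarella, K.~Noui and F.~Vernizzi, arXiv:1703.03797.
\bibitem{shadowy} A.~De Felice, D.~Langlois, S.~Mukohyama, K.~Noui and A.~Wang, arXiv:1803.06241.
\bibitem{MH} H.~Motohashi and W.~Hu, arXiv:2002.07967.
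\bibitem{MK} M.~Michiwaki and T.~Kobayashi, arXiv:2601.09164.
\bibitem{GPN} M.~A.~Gorji, P.~Petrov and K.~Noui, arXiv:2604.09170.
\bibitem{TMM} K.~Takahashi, H.~Motohashi and M.~Minamitsuji, arXiv:2111.11634; K.~Takahashi, M.~Minamitsuji and H.~Motohashi, arXiv:2209.02176.
\bibitem{ITK} T.~Ikeda, K.~Takahashi and T.~Kobayashi, arXiv:2302.03418. For the unitary gauge, see also A.~Naruko, R.~Saito, N.~Tanahashi and D.~Yamauchi, arXiv:2209.02252.
\bibitem{Reall} H.~S.~Reall, arXiv:2101.11623, Secs.~2.8 and 4.2.
\bibitem{Papallo} G.~Papallo, arXiv:1710.10155.
\bibitem{TMSK} K.~Takahashi, H.~Motohashi, T.~Suyama and T.~Kobayashi, arXiv:1702.01849.
\bibitem{blocks} J.~Gleyzes, D.~Langlois, F.~Piazza and F.~Vernizzi, arXiv:1304.4840.
\end{thebibliography}

\end{document}
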